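\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Le}{L_{\mathrm{eff}}}
\begin{document}

\title{Inherent polarization entanglement from a monolithic chip of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{A type-II semiconductor waveguide can emit polarization entangled photons without compensation, filtering or post-selection, but residual birefringence forces a choice between entanglement and brightness. We show theoretically how to lift this restriction without removing the birefringence. If the phase mismatch falls as the inverse square of the distance to the output facet, both decay channels leave the chip with the same signal--idler delay. We give an exactly solvable profile of this kind. Its concurrence over the whole spectrum can be set arbitrarily close to one, while its pair rate grows in proportion to its length scale. Without a taper, the concurrence must instead vanish as the rate grows. We also determine the exact trade-off between rate and concurrence for long waveguides of given integrated nonlinearity, and prove that the inverse-square taper reaches it.}
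\end{abstract}
\maketitle

Spontaneous parametric down conversion (SPDC) in a single waveguide is among the simplest ways to make entangled light. In the type-II process one photon of each pair is horizontally (H) and the other vertically (V) polarized. A dichroic beam splitter (DBS) sends the higher frequency photon to a signal arm and its twin to an idler arm. The pair is entangled to the extent that the two decay channels, HV and VH, cannot be told apart. Horn \emph{et al.}~\cite{Horn} showed that an AlGaAs Bragg reflection waveguide (BRW) is so weakly birefringent that this works with no further optics. They measured a concurrence of $0.52$.

Higher values have since been reached on parts of the spectrum. Kang \emph{et al.}~\cite{Kang} obtained a net concurrence of $0.98$ in a 55~GHz channel near degeneracy, which fell to $0.77$ at a signal--idler separation of 95~nm. Such channels now serve entanglement networks~\cite{Appas}. A recent field test used a source with a fidelity of $0.95$ behind a 10~nm filter and a probabilistic splitter~\cite{Raj}. Over a broad band, the group birefringence of the guide is not negligible~\cite{Schlager}. The established remedies remove it, by design of the cross section~\cite{Zhukovsky} or by choice of medium~\cite{Chen}, or else undo it in a separate compensating section~\cite{Zhang}.

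Here we keep the birefringence and the bare arrangement of Ref.~\cite{Horn}, and change only the profile of the interaction along the guide. We show that this suffices for nearly maximal entanglement of the entire output at any large length, and we find the best that any such profile can do. All results are analytical, within the model set out in the Methods. The proofs are in the Appendix.

Our tool, chirped phase matching, is well known as a way to broaden the spectrum~\cite{Harris}. It has been applied to type-II entangled sources~\cite{Fraine}, and Ref.~\cite{Kang} suggested tapering a BRW for that purpose. Brida \emph{et al.}~\cite{Brida} noted that dispersive and birefringent delays can offset each other in a chirped crystal. Closest to our construction, Horoshko and Kolobov~\cite{Horoshko} derived chirps whose signal--idler delay is linear in frequency, for type-I squeezing. Our phase law is the constant-delay limit of their family. What is new, to our knowledge, is its use against polarization walk-off, the exact concurrence it gives, and its optimality.

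Let a continuous wave pump have frequency $2\omega_0$, and let $f(\Omega)$ be the amplitude for an H photon at $\omega_0+\Omega$ and a V photon at $\omega_0-\Omega$. Behind an ideal DBS the state is
\begin{equation}
\ket{\Psi}\propto\int_0^\infty\!\!\dd\Omega\,\bigl[f(\Omega)\ket{HV}+f(-\Omega)\ket{VH}\bigr]\ket{\Omega}_s\ket{-\Omega}_i .
\end{equation}
To second order, the sum of the two propagation constants is a constant plus $a\Omega+b\Omega^2$. Here $a=k_H'-k_V'$ is the walk-off per unit length and $b=(k_H''+k_V'')/2$ is the mean dispersion. We take $a,b>0$; other signs follow by exchanging H and V and by complex conjugation. With $\Delta=a/b$, completing the square gives
\begin{equation}
f(\Omega)=F(\Omega+\tfrac{\Delta}{2}),\quad F(u)=\int_0^\infty\! g(z)\,e^{ibu^2z}\dd z .
\label{eq:F}
\end{equation}
The coordinate $z$ is the distance \emph{back from the output facet}. The modulus $|g|\le1$ is the local coupling relative to its largest available value. The phase of $g$ is $-\int^z\delta$, where $\delta(z)$ is the local mismatch, so that phase matching at $z$ means $bu^2=\delta(z)$.

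A source is described by its pair rate $R$, in units fixed by the pump power and the nonlinearity, its integrated nonlinearity $\Le$, and its concurrence $C$:
\begin{gather}
R=\int|F|^2\dd u,\qquad \Le=\int|g|^2\dd z,\nonumber\\
C=\frac2R\left|\int p(\Omega)f(\Omega)f^*(-\Omega)\dd\Omega\right| .
\label{eq:C}
\end{gather}
The smooth step $p$ describes a DBS with a finite edge. Since $C$ is normalized to all emitted pairs, nothing is filtered or post-selected. A chip of length $L$ has $\Le\le L$.

We first show that apodization and pump tuning cannot make a bright source well entangled.

\emph{Result 1 (untapered guides).} Let $g=w(z)e^{-i\delta z}$ with constant $\delta$, where $w$, extended by zero, has total variation at most $V$. Then
\begin{equation}
C\le K/\sqrt R ,
\label{eq:nogo}
\end{equation}
with $K$ depending only on $a$, $b$, $V$ and the DBS.

Uniform, exponentially damped and single-humped profiles all have $V\le2$. For them, any required concurrence caps the rate, whatever the length and pump wavelength.

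A ray picture shows the way out. A pair born at $z$ reaches the facet with the H photon behind the V photon by $(a+2b\Omega)z=2buz$. Suppose that
\begin{equation}
\delta(z)=\frac{T^2}{4bz^2},\qquad \arg g=\frac{T^2}{4bz}.
\label{eq:taper}
\end{equation}
Then position $z$ emits at $u=\pm T/(2bz)$, and the delay is $\pm T$. For signal detunings above $\Delta/2$, the signal photon trails the idler by $T$ whichever polarization it has. The HV and VH pairs of a given color are born at different places, and the difference in path cancels their difference in group velocity. The following solution makes this picture exact.

\emph{Result 2 (exact solution).} Let $T=T_1+iT_2$ with $T_1,T_2>0$. Put $z_0=T_1T_2/b$, $\rho=T_2/T_1$ and $x=T_2\Delta$. The profile
\begin{equation}
g(z)=\frac{(z_0/z)^{7/2}}{\sqrt{760(1+\rho^2)}}\Bigl(1-\frac{6ibz}{T^2}\Bigr)\exp\frac{iT^2}{4bz}
\label{eq:exact}
\end{equation}
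satisfies $|g|\le1$ and emits $F(u)\propto u^2e^{iT|u|}$, with
\begin{equation}
C\ge1-\frac{x^2}{6},\qquad R=\frac{12\pi}{95}\,\frac{x\,z_0}{a\,(1+\rho^2)^4}.
\label{eq:main}
\end{equation}
If it is cut off at $L=Yz_0$, the rate is at least $(1-\xi)^2R$ and
\begin{gather}
C\ge\cos\bigl[\arccos(1-x^2/6)+2\arcsin\xi\bigr],\label{eq:cut}\\
\xi^2=\frac{(1+\rho^2)^3(1+10\rho Y)\sqrt{1+54\rho^2Y^2}}{368\,\rho^{1/2}\,Y^{11/2}},\nonumber
\end{gather}
provided the angle in Eq.~(\ref{eq:cut}) is defined and below $\pi/2$.

For $T_1\gg T_2$, Eq.~(\ref{eq:exact}) is an apodized version of the taper (\ref{eq:taper}). Its two parameters have separate roles. The time $T_2$ sets the bandwidth and the concurrence. Increasing $T_1$ lengthens the device and raises the rate without bound, and leaves the bound on $C$ in Eq.~(\ref{eq:main}) unchanged.

As an illustration, take $a=10$~fs/mm, which is a group index difference of $0.003$, and $b=1000$~fs$^2$/mm. Choose $T_1=320$~fs, $T_2=15$~fs and $L=10$~mm. Then $x=0.15$, $z_0=4.8$~mm and $\xi<0.0234$. Result~2 guarantees $C>0.991$ and $R>0.027$~mm$^2$/fs, although the walk-off across the chip is 100~fs. By the leading-order estimate in the Methods, a uniform guide with $\delta=0$ reaches this concurrence only at a length of $0.12$~mm, where it is about six times dimmer.

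For long chips the apodization can be chosen freely.

\emph{Result 3 (long tapers).} Let $0\le w\le1$ be smooth, nonzero and compactly supported in $(0,1)$. Fix a frequency $u_1>0$ and let $g=w(z/L)\exp[iT^2/(4bz)]$ with $T=2bu_1L$. Define $A(u)=(u_1/u)^{3/2}w(u_1/u)$ for $u>0$. As $L\to\infty$,
\begin{equation}
F(u)=\sqrt{\frac{i\pi L}{bu_1^2}}\;e^{iT|u|}\bigl[A(|u|)+o(1)\bigr]
\label{eq:long}
\end{equation}
in mean square, and
\begin{equation}
C\to\frac{\int_0^\infty A(u)A(u+\Delta)\dd u}{\int_0^\infty A^2\dd u},\quad
\frac RL\to\frac{2\pi}{bu_1^2}\int_0^\infty\!\! A^2\dd u .
\label{eq:limits}
\end{equation}
In particular, for every $0<\epsilon<1$ and every sufficiently large $L$, some taper of length $L$ has
\begin{equation}
C\ge1-\epsilon,\qquad R\ge1.5\,\sqrt\epsilon\,L/a .
\label{eq:phys}
\end{equation}

All temporal distinguishability has gone from Eq.~(\ref{eq:limits}). Only the offset $\Delta$ between the H and V spectra remains. If $A$ is constant on $[u_2,u_3]$, every signal channel between $u_2+\Delta/2$ and $u_3-\Delta/2$ approaches the same Bell state $(e^{iT\Delta}\ket{HV}+\ket{VH})/\sqrt2$. Such a plateau is free of the decline with detuning seen in Ref.~\cite{Kang}.

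Could a different chirp, a multiperiod grating or a numerically optimized pattern do better? For $N>0$ define
\begin{equation}
\mathcal C(N)=\sup\sum_{n\ge0}c_nc_{n+1},
\end{equation}
over all $c_n\ge0$ with $\sum c_n^2=1$ and $\sum nc_n^2\le N$. This function is known from phase estimation. It is the largest mean cosine of the phase of an optical mode holding at most $N$ photons on average~\cite{Bandilla,Berry}. For large $N$,
\begin{equation}
1-\mathcal C(N)\sim\frac{2\alpha^3}{27N^2}\approx\frac{0.947}{N^2},
\label{eq:airy}
\end{equation}
where $-\alpha\approx-2.338$ is the first zero of the Airy function.

\emph{Result 4 (optimality).} Fix $N>0$. Every sequence of integrable profiles with $|g|\le1$, $\Le\to\infty$ and $R\ge2\pi\Le/(aN)$ obeys
\begin{equation}
\limsup C\le\mathcal C(N).
\label{eq:opt}
\end{equation}
Under the same conditions, the tapers of Result~3 come arbitrarily close to $\mathcal C(N)$.

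The largest rate of a long guide at concurrence $1-\epsilon$ is therefore
\begin{equation}
R\simeq6.46\,\sqrt\epsilon\,\Le/a\qquad(\epsilon\to0).
\label{eq:front}
\end{equation}
The closed form (\ref{eq:exact}) gives the coefficient $4\pi\sqrt6/5\approx6.16$, which is $95\%$ of this optimum. If the physical length is counted in place of $\Le$, Eq.~(\ref{eq:phys}) is within a factor of $4.4$ of the best possible rate in the same limits.

Finally, the effect does not depend on truncating the dispersion at second order. Let $\kappa(\Omega)=k_H(\omega_0+\Omega)+k_V(\omega_0-\Omega)-k_p$, and $f(\Omega)=\int g(z)e^{i\kappa(\Omega)z}\dd z$ on a bounded emission band. Assume that $\kappa$ is smooth and that its only stationary point is a minimum.

\emph{Result 5 (all orders of dispersion).} Let $0<\Omega_0<\dots<\Omega_M$ lie beyond the DBS edge and satisfy $\kappa(\Omega_{n-1})=\kappa(-\Omega_n)$. Suppose all $\pm\Omega_n$ are interior to the band and the minimum lies strictly between $\pm\Omega_0$. Put $\mu_0=1$ and $\mu_n=\mu_{n-1}\kappa'(\Omega_{n-1})/|\kappa'(-\Omega_n)|$. For any
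\begin{equation}
\epsilon>\frac{\max\mu_n}{\min\mu_n}\Bigl(1-\cos\frac{\pi}{M+1}\Bigr)
\label{eq:general}
\end{equation}
there are profiles of arbitrarily large length $L$ with $C\ge1-\epsilon$ and $R$ growing in proportion to $L$.

For quadratic dispersion $\Omega_n=\Omega_0+n\Delta$ and all $\mu_n=1$. In general, $M$ counts the birefringent frequency offsets that fit on one side of the band.

\section{Discussion}
Within the model, birefringence sets no limit on the length of an inherently entangled source. It sets a cost in bandwidth, of order $\Delta/\sqrt{1-C}$ for our designs. The spectrum in the example peaks about 21~THz on either side of its center. The scheme therefore suits weakly birefringent guides such as the BRW. It also complements cross-section engineering~\cite{Zhukovsky}, which now only has to make $a$ small, and need not cancel it ever more precisely as the chip gets longer.

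Other routes to high entanglement use a compensating section~\cite{Zhang} or a crystal whose symmetry makes the two amplitudes equal~\cite{Braun}. They lie outside the class covered by Result~4, which consists of single-pass type-II guides with fixed $a$ and $b$.

We have not built or simulated a device, and our concurrences are not measured records. They omit fluorescence, multiple pairs and facet reflections. Frequency-independent loss can be absorbed into $g$ and offset by the apodization, but it limits the useful length and hence the gain in rate. The 4~cm$^{-1}$ reported in Ref.~\cite{Kang} would have to fall substantially for a centimeter-long chip to pay off. The tolerance on the profile and on the pump frequency also tightens with length. Lastly, we assume that $a$ and $b$ do not vary along the guide. This is appropriate for a chirped quasi-phase-matching grating, or for a perturbation acting on the pump mode alone. A ridge-width taper that changes $a$ appreciably would need a modified profile, which we have not derived.

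\section{Methods}
\textbf{Source model.} We use first-order perturbation theory with an undepleted monochromatic pump, one spatial mode per polarization, a single pass and a frequency-independent coupling. A pair created at $z$ gains the phase $\kappa(\Omega)z$ relative to the pump on its way to the facet. Summing over $z$, and moving the constant part of $\kappa$ into $g$, gives Eq.~(\ref{eq:F}). Profiles are integrable. Except in Result~5, frequency integrals extend over the real line.

\textbf{Dichroic model.} A photon of detuning $\Omega$ enters the signal arm with a smooth, polarization-independent probability $r(\Omega)$. It equals $0$ for $\Omega\le-\Omega_D$ and $1$ for $\Omega\ge\Omega_D$, where $\Omega_D<\Delta/2$. A pair is split, with its signal photon at $\Omega$, with probability $p(\Omega)=r(\Omega)[1-r(-\Omega)]$. Hence
\begin{equation}
p(\Omega)+p(-\Omega)\le1 .
\label{eq:p}
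\end{equation}
The polarization state of the split pairs is supported on $\ket{HV}$ and $\ket{VH}$, so its concurrence~\cite{Wootters} is twice the modulus of its off-diagonal element. Equation~(\ref{eq:C}) is this concurrence times the splitting probability. Unsplit pairs thus count as unentangled.

\textbf{Uniform reference guide.} This estimate is used only for the comparison in the example. Take $g=1$ on $[0,L]$ and grant the guide a perfectly sharp DBS. To leading order in $a^2L/b$,
\[
1-C\simeq\frac{\Delta^2}{R}\min_\tau\int_0^\infty|F'-i\tau F|^2\dd u .
\]
With $F=(e^{ibu^2L}-1)/(ibu^2)$ one finds $R=\frac43\sqrt{2\pi L^3/b}$, $\int_0^\infty|F'|^2=\frac65bLR$ and $\mathrm{Im}\int_0^\infty F^*F'=\pi L^2/2$. Thus $1-C\simeq(\frac65-\frac{9\pi}{64})\,a^2L/b\approx0.76\,a^2L/b$.

\appendix
\section{Concurrence and pair rate analysis}
Throughout, $\|\cdot\|$ is the $L^2$ norm, and $K$ denotes constants that may change from line to line. The function $F$ is even, and $f(-\Omega)=F(\Omega-\Delta/2)$. Hence $C=2|Q|/R$ with
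\begin{equation}
Q=\int\tilde p(u)F(u+\Delta)F^*(u)\dd u,
\label{eq:Q}
\end{equation}
where $\tilde p(u)=p(u+\Delta/2)$. This weight equals $1$ for $u\ge0$ and vanishes on a neighborhood of $(-\infty,-\Delta]$.

\textbf{Two general estimates.} Plancherel's theorem in the variable $k=bu^2$, with the part $k<0$ dropped, gives
\begin{equation}
\int_0^\infty u|F|^2\dd u\le\pi\|g\|^2/b .
\label{eq:planch}
\end{equation}
On $u>0$ the density $|F|^2$ has mass $\|F\|^2/2$ and height at most $\|g\|_1^2$. Its first moment is least when it is packed against $u=0$, so this moment is at least $\|F\|^4/(8\|g\|_1^2)$. Therefore
\begin{equation}
\|F\|^2\le\sqrt{8\pi/b}\;\|g\|_1\|g\| .
\label{eq:norm}
\end{equation}

The second estimate says that the sign of the delay follows the sign of $u$. Let $P_\pm$ be the orthogonal projectors that restrict the transform $\int X(u)e^{-iut}\dd u$ to $\pm t>0$. They commute with translations in $u$. If $\chi_\pm$ is smooth with compact support in $\pm u>0$, then for all $|g|\le1$
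\begin{equation}
\|P_\mp\chi_\pm F\|\le K ,
\label{eq:out}
\end{equation}
where $K$ depends only on $b$ and $\chi_\pm$. To see this, write the transform of $\chi_+F$ as
\[
\int_0^\infty\!\dd z\,g(z)\int\chi_+(u)\,e^{i(bzu^2-tu)}\dd u .
\]
For $t\le0$ the phase derivative $2bzu+|t|$ is at least a constant times $z+|t|$ on the support of $\chi_+$. The second derivative is $2bz$ and the higher ones vanish. Three integrations by parts, together with the trivial bound, show that the inner integral is at most $K(1+z+|t|)^{-3}$. The transform is then at most $K(1+|t|)^{-2}$, which proves Eq.~(\ref{eq:out}) for $\chi_+$. The other case follows because $F$ is even.

Now let $X_\pm$ be any translates of $\chi_\pm F$. Splitting their inner product into its $P_+$ and $P_-$ parts gives
\begin{equation}
|\langle X_-,X_+\rangle|\le K\sqrt R .
\label{eq:cross}
\end{equation}

\textbf{Proof of Result 1.} Let $u_c=\sqrt{\max(\delta,0)/b}$. Integration by parts gives
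\[
|F|\le\frac{V}{|bu^2-\delta|}\le\frac{V}{b(|u|-u_c)^2}.
\]
The mass of $|F|^2$ on the set $E=\{u:||u|-u_c|\ge\Delta/8\}$ is thus at most $4V^2/[3b^2(\Delta/8)^3]$, whatever $\delta$ and $L$.

Choose a smooth $0\le\chi(\Omega)\le1$, equal to $1$ for $|\Omega|\le\Delta/8$ and to $0$ for $|\Omega|\ge\Delta/4$. In Eq.~(\ref{eq:C}) write $p=p\chi^2+p(1-\chi^2)$. The first term pairs $p\chi F(\Omega+\Delta/2)$ with $\chi F(\Omega-\Delta/2)$, so Eq.~(\ref{eq:cross}) bounds it by $K\sqrt R$. In the second term, $|\Omega+\Delta/2|$ and $|\Omega-\Delta/2|$ differ by $\min(2|\Omega|,\Delta)\ge\Delta/4$. At least one of them lies in $E$, and the Cauchy--Schwarz inequality again gives $K\sqrt R$. This proves Eq.~(\ref{eq:nogo}).

\textbf{Proof of Result 2.} Put $y=z/z_0$, $s=\rho/(1+\rho^2)$ and $g_0^{-2}=760(1+\rho^2)$. Then
\begin{align}
|g|^2&=g_0^2\,y^{-7}e^{-1/y}(1-24s^2y+36s^2y^2)\nonumber\\
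&\le g_0^2\,y^{-7}e^{-1/y}(1+36\rho^2y^2).
\label{eq:g2}
\end{align}
The maximum of $y^{-n}e^{-1/y}$ is $(n/e)^n$. Both $(7/e)^7$ and $36(5/e)^5$ are below $760$, so $|g|\le1$.

We use the standard integral
\[
\int_0^\infty\zeta^{-3/2}e^{-\beta_1^2/(4\zeta)-\beta_2^2\zeta}\dd\zeta=\frac{2\sqrt\pi}{\beta_1}e^{-\beta_1\beta_2},
\]
valid for $|\arg\beta_1|<\pi/4$ and $|\arg\beta_2|\le\pi/4$. With $\beta_1=e^{-i\pi/4}T$ and $\beta_2=e^{-i\pi/4}|u|$ it reads
\[
\int_0^\infty T\zeta^{-3/2}e^{iT^2/(4\zeta)+iu^2\zeta}\dd\zeta=2\sqrt{i\pi}\,e^{iT|u|}.
\]
Convergence is absolute and locally uniform in $T$, so we may differentiate twice in $T$. The prefactor of the integrand becomes $-\frac14T^3\zeta^{-7/2}(1-6i\zeta/T^2)$. Setting $\zeta=bz$ gives
\[
F(u)=\frac{8\sqrt{i\pi}\,g_0(T_1T_2)^{7/2}}{b\,T^3}\,u^2e^{iT|u|}.
\]
Since $\int u^4e^{-2T_2|u|}\dd u=3/(2T_2^5)$,
\begin{equation}
R=\frac{96\pi g_0^2z_0T_2}{b(1+\rho^2)^3}.
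\label{eq:R}
\end{equation}
This is the rate in Eq.~(\ref{eq:main}), because $T_2/b=x/a$.

The range $u>0$ in Eq.~(\ref{eq:Q}) contributes to $2Q/R$ the amount
\begin{multline*}
\tfrac43T_2^5\,e^{iT\Delta}\int_0^\infty u^2(u+\Delta)^2e^{-2T_2u}\dd u\\
=e^{iT_1\Delta}e^{-x}(1+x+x^2/3).
\end{multline*}
By Eq.~(\ref{eq:p}), the remaining range $|\Omega|<\Delta/2$ contributes in modulus at most
\[
\tfrac23T_2^5e^{-x}\int_{-\Delta/2}^{\Delta/2}(\Delta^2/4-\Omega^2)^2\dd\Omega=e^{-x}x^5/45 .
\]
Hence $C\ge h(x)=e^{-x}(1+x+x^2/3-x^5/45)$. We have $h(0)=1$ and
\[
h'(x)=-\tfrac x3e^{-x}(1+x+x^3/3-x^4/15).
\]
The exponential $e^x$ exceeds the last bracket by at least $x^2(\frac12-\frac x6+\frac{13}{120}x^2)\ge0$. So $h'\ge-x/3$ and $C\ge1-x^2/6$.

Integrating the first line of Eq.~(\ref{eq:g2}) gives $\Le=120g_0^2z_0(1-3s^2)$, and so $R=4\pi x\Le/[5a(1+\rho^6)]$. With $\epsilon=x^2/6$ and $\rho\to0$, this is the coefficient quoted after Eq.~(\ref{eq:front}).

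For the finite chip, let $g_c$ be the discarded part of $g$ and $F_c$ its amplitude. Equation~(\ref{eq:g2}) gives
\begin{align*}
\|g_c\|_1&\le\tfrac25g_0z_0Y^{-5/2}(1+10\rho Y),\\
\|g_c\|^2&\le\tfrac16g_0^2z_0Y^{-6}(1+54\rho^2Y^2).
\end{align*}
Insert these in Eq.~(\ref{eq:norm}) and divide by Eq.~(\ref{eq:R}). Since $\sqrt{bz_0}/T_2=\rho^{-1/2}$ and $120\sqrt{3\pi}>368$, we get $\|F_c\|\le\xi\|F\|$. The bound on the rate follows. Moreover, the angle between the full and truncated states is at most $\arcsin\xi$.

Define $(S_\gamma f)(\Omega)=[p(\Omega)e^{i\gamma}+p(-\Omega)e^{-i\gamma}]f(-\Omega)$. This operator is Hermitian, has norm at most $1$ by Eq.~(\ref{eq:p}), and satisfies $C=\max_\gamma\langle S_\gamma\rangle$ in the normalized state. Suppose two unit vectors have $\langle S_\gamma\rangle=\cos\theta$ and $\cos\theta'$. The Cauchy--Schwarz inequality for the positive operators $(1\pm S_\gamma)/2$ bounds their overlap by
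\[
\cos\tfrac\theta2\cos\tfrac{\theta'}2+\sin\tfrac\theta2\sin\tfrac{\theta'}2=\cos\tfrac{\theta-\theta'}2 .
\]
For our two states this gives $|\theta-\theta'|\le2\arcsin\xi$. Choosing the $\gamma$ that is optimal for the full state proves Eq.~(\ref{eq:cut}). The same argument bounds the effect of any fabrication error in $g$.

\textbf{Proof of Result 3.} With $\Lambda=bu_1^2L$ and $v=|u|/u_1$,
\[
F=L\int_0^1w(y)\,e^{i\Lambda(v^2y+1/y)}\dd y .
\]
The only stationary point is $y=1/v$. There the phase is $2\Lambda v=T|u|$ and its second derivative is $2\Lambda v^3$. The stationary phase theorem~\cite{Hormander} gives Eq.~(\ref{eq:long}) with an error $O(1/\Lambda)$ in the bracket, uniformly for bounded $v$. For large $v$ the phase derivative is at least $\Lambda v^2/2$ on the support of $w$, and two integrations by parts bound the integral by $K(\Lambda v^2)^{-2}$. Together these give convergence in mean square, and hence the limit of $R/L$.

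Insert Eq.~(\ref{eq:long}) in Eq.~(\ref{eq:Q}). For $u>0$ the phase factor is the constant $e^{iT\Delta}$. For $-\Delta<u<0$ it is $e^{iT(2u+\Delta)}$, so this range drops out by the Riemann--Lebesgue lemma. This proves Eq.~(\ref{eq:limits}).

Extend $A$ by zero. The limit of $1-C$ is
\[
\frac{\|A(\cdot+\Delta)-A\|^2}{2\|A\|^2}\le\frac{\Delta^2\|A'\|^2}{2\|A\|^2}.
\]
The condition $w\le1$ reads $A\le v^{-3/2}$. Take $A=2^{-3/2}(v-1)$ for $1\le v\le2$ and $A=v^{-3/2}$ for $v\ge2$. Then $\|A\|^2=u_1/6$ and $\|A'\|^2=41/(256u_1)$, so the limits obey
\[
1-C\le\frac{123}{256}\frac{\Delta^2}{u_1^2},\qquad \frac RL=\frac{\pi\Delta}{3au_1}.
\]
Admissible smooth, compactly supported functions approximate both norms as closely as desired. Since $\frac\pi3\sqrt{256/123}>1.51$, a suitable $u_1$ gives Eq.~(\ref{eq:phys}).

\textbf{Proof of Result 4.} Fix $0<\eta<\Delta/4$. Choose a smooth $\sigma_0\ge0$, supported in $[-2\eta,\Delta-\eta]$ and equal to $1$ on $[-\eta,\Delta-2\eta]$, whose translates $\sigma_n(u)=\sigma_0(u-n\Delta)$ satisfy $\sum_{n\in\mathbb Z}\sigma_n^2=1$. For $n\ge0$ define $e_n\ge0$ by $e_n^2=\int_0^\infty\sigma_n^2|F|^2\dd u$. Then
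\begin{equation}
\sum e_n^2=\frac R2,\qquad\sum(n\Delta-2\eta)e_n^2\le\frac{\pi\Le}{b},
\label{eq:moments}
\end{equation}
where the second relation follows from Eq.~(\ref{eq:planch}). Write $Q=\sum Q_n$ with
\[
Q_n=\langle\sigma_nF,Z_n\rangle,\quad Z_n(u)=\tilde p(u)\,(\sigma_{n+1}F)(u+\Delta).
\]

For $n\le-2$, $Z_n=0$. For $n=-1$, the cutoff $\sigma_{-1}$ has compact support in $u<0$. Also $Z_{-1}$ is a translate of $\chi_+F$, where $\chi_+(u)=\tilde p(u-\Delta)\sigma_0(u)$ has compact support in $u>0$. So $|Q_{-1}|\le K\sqrt R$ by Eq.~(\ref{eq:cross}). For $n\ge1$, the Cauchy--Schwarz inequality gives $|Q_n|\le e_ne_{n+1}$.

For $n=0$ we have $\|Z_0\|\le e_1$, and $\|P_-Z_0\|\le K$ by Eq.~(\ref{eq:out}). Therefore
\[
|Q_0|\le\|P_+\sigma_0F\|\,e_1+K\sqrt R .
\]
The function $\sigma_0(|u|)F(u)$ is even with squared norm $2e_0^2$, so its $P_+$ part has norm exactly $e_0$. The difference $\sigma_0(|u|)-\sigma_0(u)$ is smooth with compact support in $u<0$. By Eq.~(\ref{eq:out}), then, $\|P_+\sigma_0F\|\le e_0+K$.

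Adding all terms gives $|Q|\le\sum_{n\ge0}e_ne_{n+1}+K\sqrt R$, with $K$ independent of $g$. The numbers $c_n=e_n\sqrt{2/R}$ are normalized, and Eq.~(\ref{eq:moments}) bounds $\sum nc_n^2$. We obtain
\begin{equation}
C\le\mathcal C\Bigl(\frac{2\pi\Le}{aR}+\frac{2\eta}{\Delta}\Bigr)+\frac{K}{\sqrt R}.
\end{equation}
The sum $\sum c_nc_{n+1}$ is concave in the variables $c_n^2$. Hence $\mathcal C$ is concave as well as nondecreasing, and so continuous for $N>0$. Along the given sequence $R\to\infty$. Taking this limit first, and then $\eta\to0$, proves Eq.~(\ref{eq:opt}).

For the converse, continuity and truncation provide a finite normalized sequence $c_n$ with $\sum nc_n^2<N$ and $\sum c_nc_{n+1}$ as close to $\mathcal C(N)$ as desired. Let $\beta\ge0$ be a smooth bump with compact support in $(0,\eta)$, and put $A(u)=\sum c_n\beta(u-n\Delta)$. Take $u_1$ below the support of $A$, and scale $\beta$ so that $w\le1$. Result~3 gives $C\to\sum c_nc_{n+1}$. Since $\Le=(L/u_1^2)\int uA^2\dd u$,
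\[
\frac{2\pi\Le}{aR}\to\frac{\int uA^2\dd u}{\Delta\int A^2\dd u}\le\sum nc_n^2+\frac\eta\Delta ,
\]
which is below $N$ for small $\eta$. This completes the proof.

For completeness we recall why the known asymptotic form (\ref{eq:airy}) holds. The operator $-\partial_y^2+y$ on $y>0$, with $\phi(0)=0$, has lowest eigenvalue $\alpha$. Optimizing over dilations gives
\[
\|\phi'\|^2\Bigl(\int y\phi^2\dd y\Bigr)^2\ge\tfrac{4}{27}\alpha^3\|\phi\|^6,
\]
with equality for $\phi=\mathrm{Ai}(y-\alpha)$. Let $\phi$ interpolate $\phi(n+1)=c_n$ linearly, and put $\epsilon=1-\sum c_nc_{n+1}$. Then $\|\phi'\|^2=2\epsilon$, $\|\phi\|^2=1-\epsilon/3$ and, by convexity, $\int y\phi^2\le N+1$. So $\epsilon(N+1)^2\ge\frac{2}{27}\alpha^3(1-\epsilon/3)^3$. Sampling the Airy function on ever finer grids attains this bound asymptotically.

\textbf{Proof of Result 5.} Put $\Omega_0(y)=\Omega_0+y$. For small $y$, the implicit function theorem continues the chain as
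\[
k_n(y)=\kappa(\Omega_{n-1}(y))=\kappa(-\Omega_n(y)),\quad n=1,\dots,M,
\]
with $\Omega_n'(0)=\mu_n$, $k_n'>0$ and $k_1<\dots<k_M$. Define phases by $\varphi_n(k_n(y))=y+\nu y^2$. Choose $\nu$ different from the $M$ numbers $k_n''(0)/[2k_n'(0)]$. Then $\varphi_n'>0$ and $\varphi_n''\ne0$ near $y=0$.

Let $\beta(y)$ be a narrow smooth bump about $0$ with $\|\beta\|=1$, and let $c_n=\sin[\pi n/(M+1)]$. For large $\lambda$ set
\[
\Phi(k_n(y))=\sqrt\lambda\,c_n\beta(y)e^{i\lambda(y+\nu y^2)},
\]
and $\Phi=0$ elsewhere. The profile $g(z)=\frac1{2\pi}\int\Phi(k)e^{-ikz}\dd k$, taken on the whole line, yields $f=\Phi\circ\kappa$. For $n=0,\dots,M$, the amplitudes at $\Omega_n(y)$ and $-\Omega_n(y)$ share the same phase and have weights $c_{n+1}$ and $c_n$. There is no other emission. With $m_n=\int\beta^2\Omega_n'\dd y$,
\begin{gather*}
R=\lambda\sum_{n=0}^Mm_n(c_n^2+c_{n+1}^2),\\
1-C=\frac{\sum m_n(c_{n+1}-c_n)^2}{\sum m_n(c_n^2+c_{n+1}^2)} .
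\end{gather*}
For equal weights the last ratio is $1-\cos[\pi/(M+1)]$. Unequal weights raise it by at most the factor $\max m_n/\min m_n$. As $\beta$ narrows, $m_n\to\mu_n$, so we can fix $\beta$ with $1-C<\epsilon$.

Because $\varphi_n''\ne0$, van der Corput's lemma~\cite{Stein} bounds each of the $M$ oscillatory integrals in $g$ by $K\lambda^{-1/2}$, uniformly in $z$. This cancels the factor $\sqrt\lambda$, so $|g|\le K$. Choose a constant $B>\max\varphi_n'$ and put $L=B\lambda$. For $z$ outside $[0,L]$, the phase derivative $|\lambda\varphi_n'-z|$ is at least a constant times $\lambda+|z|$. Repeated integration by parts shows that this part of $g$ has an $L^1$ norm that vanishes faster than any power of $1/\lambda$. Discarding it changes $f$ uniformly by no more than that norm, on a bounded band. Dividing the remainder by $K$ gives a profile of length $L$ with $|g|\le1$. For large $\lambda$ it has $C\ge1-\epsilon$, and $R/L$ tends to a positive constant.

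\end{document}
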